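\documentclass[a4paper,abstracton]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}

\begin{document}

\title{Regularity of Minimizers and Structure of Small Jumps for State Dependent $BV$ Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joint models for motion estimation and image restoration lead to vectorial functionals of linear growth whose leading term depends on the unknown itself. Their relaxation on $BV$ has a jump energy which is defined only through a cell problem, and minimizing sequences may develop microstructure. In this paper it is shown that, under ellipticity, this behavior is confined to a small set. For strongly quasiconvex integrands $g(x,U,\nabla U)$ of linear growth, H\"older continuous in $(x,U)$, every local minimizer of the relaxed functional is of class $C^{1,\beta}$ outside a closed null set, and recovery sequences converge strongly there. Ellipticity is needed only at the point under consideration. The higher integrability of the gradient, which is the classical tool for such integrands and is false in $BV$, is replaced by a decay estimate in the values of $U$. Furthermore, for smooth elliptic integrands the cell problem is solved for all small jumps: a planar profile is optimal and the jump energy is a Finsler distance. The results are applied to smoothed versions of a model for optical flow.
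\end{abstract}

\section{Introduction}\label{sec:intro}

In motion estimation a grey value sequence $u$ and a velocity field $v$ on a space time domain $D\subset\R^{d+1}$ are linked by the brightness constancy constraint $w\cdot\nabla u=0$, where $w=(1,v)$. Both fields jump at the boundaries of moving objects, which suggests energies of linear growth. Aubert and Kornprobst \cite{AuKo} studied such an energy for a given image, and Burger, Dirks and Sch\"onlieb \cite{BDS} a joint model with total variation terms in space. Conti, Ginster and Rumpf \cite{CGR} reconstruct $u$ and $v$ together from the energy density
\begin{equation}\label{eq:CGR}
\alpha_F|w\cdot\nabla u|+\alpha_u|\nabla u|+\alpha_v|\nabla v|\,.
\end{equation}
It is convex in the gradients, but its leading term contains the unknown $v$. The functional has to be relaxed on $BV$, and by the theorem of Fonseca and M\"uller \cite{FoM} the energy of a jump is then given by a cell problem. In \cite{CGR} this problem is estimated, and it is shown that its solution can be a planar transition as well as a microstructure.

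Whether a model of this type is usable depends on how much fine-scale structure it creates. We consider two questions for general integrands $g(x,U,\nabla U)$ of linear growth, where $U$ is vector valued:
\begin{itemize}
\item[-] Are minimizers of the relaxed functional regular away from a small set, or can edges and oscillations be present in every part of the domain?
\item[-] On the jump set, when is a planar transition optimal, so that the energy is explicit?
\end{itemize}
The difficulty in the first question is already visible in an elementary configuration.

\paragraph{A model configuration.}
\emph{Let $a$ be an affine map on a small ball $B_r\subset\R^n$ with center $x$. Let $U=a+e\chi_{B_\rho}$, where $|e|=1$ and $\rho^{n-1}=\eps r^n$.
\begin{enumerate}
\item The map $U$ is almost affine, since $|DU-Da|(B_r)$ is of order $\eps r^n$.
\item All of this excess is located where $U$ is far from $a(x)$. Replacing the integrand by the frozen one, $g(x,a(x),\cdot)$, may change the energy by as much as the excess itself, however small $r$ is.
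\item Removing the inclusion lowers the energy, so $U$ is not a minimizer.
\end{enumerate}}
\noindent
Observation (ii) shows why the frozen integrand cannot be used directly. Our proof turns observation (iii) into a quantitative estimate.

For superlinear growth, partial regularity under quasiconvexity is due to Evans \cite{Ev}. Giaquinta and Modica \cite{GiMo} and Acerbi and Fusco \cite{AcFu1} included the dependence on $U$, and in \cite{AcFu2} ellipticity is assumed only locally. In this theory the error caused by freezing $U$ is controlled by a higher integrability of the gradient, which stems from Gehring's lemma. No such estimate can hold for linear growth, because minimizers do jump.

Anzellotti and Giaquinta \cite{AnGi} proved partial regularity in $BV$ for convex integrands under a local ellipticity condition; they also discuss non-autonomous convex integrands. Schmidt \cite{Sch} treated degenerate convex integrands and the fidelity terms of image restoration. The strongly quasiconvex case was settled by Gmeineder and Kristensen \cite{GmKr}, which is the closest earlier work. It was extended to functions of bounded deformation by Gmeineder \cite{Gm} and to $\omega$-minimizers by Li \cite{Li}. For recent results on non-uniformly elliptic problems in $BV$ we refer to Beck, Gmeineder and Sch\"affner \cite{BGS}. To our knowledge, partial regularity has remained open for quasiconvex integrands of linear growth whose leading term depends on $U$, that is, for the class of \cite{FoM}.

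Concerning the second question, planar transitions are optimal for scalar $U$, by the work of Dal Maso \cite{DM}, and under isotropy conditions, by the work of Aviles and Giga \cite{AvGi1,AvGi2} and of Fonseca and Rybka \cite{FoRy}. In the anisotropic vectorial case the usual source of lower bounds is a null Lagrangian $\Div\Theta(U)$. It appears as joint convexity in the theory of partitions by Ambrosio and Braides \cite{AmBr}, see also Engl, Kreisbeck and Morandotti \cite{EKM}, and as an entropy in the work of Jin and Kohn \cite{JiKo}. We are not aware of an earlier general result which provides an optimal $\Theta$ without a symmetry assumption.

We prove partial regularity for state dependent integrands in Theorem~\ref{thm:reg}. No convexity is required away from the point under consideration, and the proof does not use the representation of the relaxed functional. The new ingredient is Proposition~\ref{prop:tail}: the energy carried by values at distance $t$ from the local mean decays like a power of $t$. It combines De Giorgi's truncation with the hole filling of Widman \cite{Wi}, performed simultaneously in the domain and in the target. The remaining steps follow the scheme of \cite{Ev,AcFu1} and are carried out in full. In Theorem~\ref{thm:jump} we solve the cell problem for small jumps by constructing an optimal $\Theta$. Both theorems require ellipticity. They apply to smoothed versions of \eqref{eq:CGR}, but not to \eqref{eq:CGR} itself.

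The paper is organized as follows. Section~\ref{sec:results} contains the setting and the two theorems. In Section~\ref{sec:consequences} we apply them to motion estimation and show that the hypotheses of the second one cannot be dropped. The proofs are given in Section~\ref{sec:proofs}.

\section{Variational setting and main results}\label{sec:results}

Let $D\subset\R^n$ be open and bounded, $n\ge2$, and let $Y\subset\R^m$ be closed and convex. The set $Y$ accounts for pointwise constraints, and $Y=\R^m$ is allowed. We write $|\cdot|$ for the Euclidean norm of vectors and matrices and set
\[
V(B)=\min\{|B|,|B|^2\}\,.
\]
We consider the functional
\[
F[U]=\int_D g(x,U,\nabla U)+h(x,U)\d x\,,\qquad U\in W^{1,1}(D;Y),
\]
where $g$ is a Borel function and $h$ is a Carath\'eodory function. For some $\Lambda\ge1$ and $\alpha\in(0,1]$ we assume that, for all $x,x'\in D$, $s,s'\in Y$ and $A,A'\in\R^{m\times n}$,
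\begin{itemize}[leftmargin=3em]
\item[(H1)] $\Lambda^{-1}|A|-\Lambda\le g(x,s,A)\le\Lambda(1+|A|)$,
\item[(H2)] $|g(x,s,A)-g(x',s',A)|\le\Lambda(|x-x'|+|s-s'|)^\alpha(1+|A|)$ and\\ $|g(x,s,A)-g(x,s,A')|\le\Lambda|A-A'|$,
\item[(H3)] $h\ge0$, $h(\cdot,s)\in L^1(D)$ and $|h(x,s)-h(x,s')|\le\Lambda|s-s'|$.
\end{itemize}
The fidelity term $h$ is merely measurable in $x$. The relaxation of $F$ is
\[
F^*[U]=\inf\Big\{\liminf_{j\to\infty}F[U_j]:\ U_j\in W^{1,1}(D;Y),\ U_j\to U\text{ in }L^1\Big\}.
\]
A sequence $U_j\to U$ with $F[U_j]\to F^*[U]$ is called a recovery sequence; one exists by a diagonal argument. We say that $U$ is a \emph{local minimizer} if $F^*[U]<\infty$ and $F^*[U]\le F^*[W]$ whenever $W=U$ outside a compact subset of $D$. By (H1) such a map belongs to $BV(D;\R^m)$.

We call $g$ \emph{elliptic at} $(x_0,s_0,A_0)\in D\times\inter Y\times\R^{m\times n}$ if $D_Ag$ and $D_A^2g$ exist and are continuous near this point and if, for some $\ell>0$,
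\begin{equation}\label{eq:elliptic}
\int_{\R^n}g(x_0,s_0,A_0+\nabla\varphi)-g(x_0,s_0,A_0)\d y\ge\ell\int_{\R^n}V(\nabla\varphi)\d y
\qquad\text{for all }\varphi\in C_c^\infty(\R^n;\R^m).
\end{equation}
Inequality \eqref{eq:elliptic} holds if $g(x_0,s_0,\cdot)$ is convex with positive definite Hessian at $A_0$. It holds for every $A_0$ if $g(x_0,s_0,\cdot)$ is strongly quasiconvex in the sense of \cite{GmKr}, that is, if it remains quasiconvex after subtracting a positive multiple of $\sqrt{1+|A|^2}$.

Finally, $U$ is \emph{differentiable in $L^1$} at $x_0$ if $\fint_{B_r(x_0)}|U-a_0|\d y=o(r)$ for an affine map $a_0(y)=s_0+A_0(y-x_0)$. A $BV$ function has this property almost everywhere \cite[Theorem 3.83]{AFP}.

\begin{thrm}\label{thm:reg}
Assume (H1)--(H3). There is $\beta=\beta(n,\Lambda,\alpha)>0$ such that the following statements hold for every local minimizer $U$ of $F^*$ and every recovery sequence $U_j$.
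\begin{enumerate}
\item Let $U$ be differentiable in $L^1$ at $x_0$, with $s_0\in\inter Y$, and let $g$ be elliptic at $(x_0,s_0,A_0)$. Then there is a ball $B$ centered at $x_0$ such that $U\in C^{1,\beta}(B;\R^m)$ and $\nabla U_j\to\nabla U$ in $L^1(B)$.
\item Let $g$ be elliptic at every point of $D\times\inter Y\times\R^{m\times n}$. Then there is an open set $D_0\subset D$, containing almost every point of $\{U\in\inter Y\}$, such that $U\in C^{1,\beta}_{\mathrm{loc}}(D_0;\R^m)$ and $\nabla U_j\to\nabla U$ in $L^1_{\mathrm{loc}}(D_0)$.
\end{enumerate}
\end{thrm}
The proof is given in Section~\ref{sec:thmproofs}.

If $Y=\R^m$, then $D\setminus D_0$ is a relatively closed null set. It contains the jump set, the support of the Cantor part, and all oscillations and concentrations of the recovery sequence. Its dimension can be arbitrarily close to $n-\alpha$, see Section~\ref{sec:illustration}.

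We turn to the energy on the jump set. Under the hypotheses of \cite{FoM} it is determined by the recession function $f=g^\infty(x,\cdot,\cdot)$ through
\begin{equation}\label{eq:K}
K(a,b,\nu)=\inf\int_{Q_\nu}f(U,\nabla U)\d y\,.
\end{equation}
Here $Q_\nu$ is a unit cube centered at the origin with two faces orthogonal to $\nu\in S^{n-1}$. The infimum is taken over all $U\in W^{1,1}(Q_\nu;\R^m)$ which equal $a$ on the face $\{y\cdot\nu=-\frac12\}$, equal $b$ on the face $\{y\cdot\nu=\frac12\}$, and are periodic in the other directions. Profiles which depend only on $y\cdot\nu$ are called \emph{planar}. They give the upper bound
\[
K(a,b,\nu)\le d_\nu(a,b):=\inf\Big\{\int_0^1f(c,\dot c\otimes\nu)\d t:\ c(0)=a,\ c(1)=b\Big\}.
\]

\begin{thrm}\label{thm:jump}
Let $f:\R^m\times\R^{m\times n}\to[0,\infty)$ be positively one-homogeneous in $A$, smooth on $\{A\ne0\}$, and such that $\Lambda^{-1}|A|\le f(s,A)\le\Lambda|A|$. Assume that $f(s,\cdot)-\ell|\cdot|$ is rank-one convex for some $\ell>0$ and all $s$. Then for every $R_0>0$ there is $\delta_0>0$ such that
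\[
K(a,b,\nu)=d_\nu(a,b)\qquad\text{whenever }|a|\le R_0,\ |b-a|\le\delta_0,\ \nu\in S^{n-1}.
\]
\end{thrm}
The proof is given in Section~\ref{sec:thmproofs}. The statement is an exact identity and not an expansion in $|b-a|$. No isotropy is assumed, and $f$ need not be convex.

\section{Consequences for motion estimation}\label{sec:consequences}

In this section $n=d+1$ and $U=(u,v)$, and we write $p=\nabla u$, $q=\nabla v$ and $w=(1,v)$. As in \cite{CGR} we impose $|v|\le M$ and add a fidelity term $\int_D|u-u_0|^\varrho\d x$. We assume $1\le\varrho<\infty$ and $u_0\in L^\infty(D)$.

\subsubsection*{The smoothed model.}
In computations the norms in \eqref{eq:CGR} are commonly smoothed, cf.\ \cite{BBPW}. This leads to
\[
g_\eps=\alpha_F\sqrt{\eps^2+(w\cdot p)^2}+\alpha_u\sqrt{\eps^2+|p|^2}+\alpha_v\sqrt{\eps^2+|q|^2}\,,\qquad\eps>0.
\]
The recession function of $g_\eps$ is \eqref{eq:CGR}. Hence the cell problem, with all its microstructures, is the one of \cite{CGR}.

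Let $(u,v)$ minimize the relaxed functional and let $L_0=\|u_0\|_{L^\infty}$. Truncating a recovery sequence $u_j$ at $\pm L_0$ does not increase $g_\eps$, and it lowers the fidelity term by at least $\int_D(|u_j|-L_0)_+^\varrho\d x$. Therefore $|u|\le L_0$, and the truncated sequence is again a recovery sequence. It follows that $(u,v)$ also minimizes the relaxed functional with $Y=[-L_0-1,L_0+1]\times\overline B_M$. On this set (H1)--(H3) hold, and $g_\eps$ is convex with positive definite Hessian.

By Theorem~\ref{thm:reg} \emph{the restored image and the motion field are both of class $C^{1,\beta}$ near almost every point at which $|v|<M$}. This holds for all positive weights and for arbitrary bounded noise in $u_0$. If only the two regularizing terms are smoothed and the term $|w\cdot p|$ is kept, the conclusion holds near almost every point at which $|v|<M$ and $w\cdot\nabla u\neq0$.

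\subsubsection*{A coupled regularization.}
If the three terms are placed under one root,
\[
\tilde g_\eps=\sqrt{\eps^2+\alpha_F^2(w\cdot p)^2+\alpha_u^2|p|^2+\alpha_v^2|q|^2}\,,
\]
the preceding argument is unchanged. In addition, the recession function satisfies the hypotheses of Theorem~\ref{thm:jump} once the coefficient $w$ is cut off smoothly for $|v|>M$. For $|v^\pm|\le M/2$ and small jumps the optimal curve respects the constraint. Hence, in every dimension and for every space time normal $\nu$, the energy of a small jump is the distance between $(u^-,v^-)$ and $(u^+,v^+)$ in the Riemannian metric
\[
\big(\alpha_u^2+\alpha_F^2(w\cdot\nu)^2\big)\,\mathrm{d}u^2+\alpha_v^2\,|\mathrm{d}v|^2\,.
\]

\subsubsection*{Appearance of microstructures.}
For the density \eqref{eq:CGR} the conclusion of Theorem~\ref{thm:jump} fails for arbitrarily small jumps. Let $\nu=(1,0)\in\R\times\R^d$, let $[u]\ne0$ and $[v]\neq0$ be the jumps, and set $e=[v]/|[v]|$. Since $w\cdot\nu=1$ for all $v$, the planar energy is $(\alpha_u+\alpha_F)|[u]|+\alpha_v|[v]|$. The upper bound \cite[Theorem 2.1(iii)]{CGR}, with the facet normals $\frac12(1,\mp\tau e)$ and the velocities $v^\pm$, gives
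\[
K\le\big(\alpha_u|[u]|+\alpha_v|[v]|\big)\sqrt{1+\tau^2}+\alpha_F|[u]|\Big(1-\frac\tau2|[v]|\Big)
\]
for small $\tau>0$. The right-hand side is then below the planar energy.

Now fix these data and replace each of the three norms $|\cdot|$ in \eqref{eq:CGR} by $(|\cdot|^2+\eps^2|p|^2+\eps^2|q|^2)^{1/2}$, with $w$ cut off as above. The new integrand satisfies the hypotheses of Theorem~\ref{thm:jump}. It differs from \eqref{eq:CGR} by a factor $1+O(\eps)$, so the strict inequality persists for small $\eps$. Thus neither the assumptions on $f$ nor the smallness of the jump can be removed. We do not determine $K$ in the regime where microstructures occur.

\section{Proofs of the main results}\label{sec:proofs}

We first collect some tools in Section~\ref{sec:prelim}. In Section~\ref{sec:tail} we prove the decay estimate in the values of $U$, and in Section~\ref{sec:decay} we use it to freeze the coefficients and to improve affine approximations. The two theorems are proven in Section~\ref{sec:thmproofs}, and Section~\ref{sec:illustration} illustrates the singular set. Up to the end of the proof of Theorem~\ref{thm:reg}, $U$ is a local minimizer, $U_j$ is a recovery sequence, and $o(1)$ refers to $j\to\infty$.

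\subsection{Preliminaries}\label{sec:prelim}

The function $V$ is $2$-Lipschitz and increasing in $|B|$. It satisfies
\begin{gather}
V(B+B')\le4V(B)+4V(B'),\qquad V(tB)\le t^2V(B)\quad\text{for }t\ge1,\nonumber\\
\fint|\psi|\le\Big(\fint V(\psi)\Big)^{1/2}+\fint V(\psi)\,.\label{eq:V}
\end{gather}
We use the standard iteration lemma \cite[Lemma 6.1]{Giu} in the following form. If $I\ge0$ is bounded on $[R/2,R]$ and $\vartheta<1$, then
\begin{equation}\label{eq:iter}
I(\rho)\le\vartheta I(\sigma)+b\Big(\frac R{\sigma-\rho}\Big)^2\ \text{ for all }\tfrac R2\le\rho<\sigma\le R
\quad\Longrightarrow\quad I(R/2)\le C(\vartheta)\,b\,.
\end{equation}
All comparisons will be made at the level of the recovery sequence. This is why the jump energy never enters.

\begin{lmm}\label{lem:min}
Let $B\Subset D$ be a ball and let $W_j\in W^{1,1}(D;Y)$ with $W_j=U_j$ outside $B$. Then $\limsup_j(F[U_j]-F[W_j])\le0$.
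\end{lmm}
\begin{proof}
Otherwise $F[W_j]\le F[U_j]-\eps$ along a subsequence, for some $\eps>0$. By (H1) and $h\ge0$ the maps $W_j-U_j$ are then bounded in $W_0^{1,1}(B)$. A further subsequence of $W_j$ converges in $L^1(D)$ to a map $W$ which equals $U$ outside $B$. We obtain $F^*[W]\le F^*[U]-\eps$, a contradiction.
\end{proof}

Next we show that ellipticity is an open condition. Near an elliptic point we write
\[
G_{x,s,A}(B)=g(x,s,A+B)-g(x,s,A)-D_Ag(x,s,A):B\,,\qquad\A_{x,s,A}=D_A^2g(x,s,A)\,,
\]
and we drop the indices when they are fixed.

\begin{lmm}\label{lem:open}
Let $g$ be elliptic at $(x_0,s_0,A_0)$. There are $\eps_0\in(0,\frac12)$, a constant $C$ and a nondecreasing function $\mu$ with $\mu(0+)=0$ such that $\overline B_{2\eps_0}(x_0)\subset D$, $\overline B_{2\eps_0}(s_0)\subset Y$, and the following holds for all $(x,s,A)$ in
\[
\cN=\{|x-x_0|\le\eps_0,\ |s-s_0|\le\eps_0,\ |A-A_0|\le\eps_0\}.
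\]
\begin{enumerate}
\item $|G(B)|\le CV(B)$ for all $B$, and $\int G(\nabla\varphi)\ge\frac\ell2\int V(\nabla\varphi)$ for all $\varphi\in W^{1,1}(\R^n;\R^m)$ with compact support.
\item If $|B'|\le\kappa\le\eps_0$, then for all $B$
\[
\big|G(B+B')-G(B)-\A[B,B']\big|\le\Big(\mu(\kappa)\sqrt{V(B)}+C\kappa^{-2}V(B)\Big)|B'|+C|B'|^2.
\]
\end{enumerate}
\end{lmm}
\begin{proof}
Choose $\eps_1\in(0,\frac12)$ such that $D_Ag$ and $D^2_Ag$ are uniformly continuous when each variable ranges within distance $3\eps_1$ of its base value. Let $\mu$ be a modulus of continuity of $D_A^2g$ there. The bound on $|G|$ follows from Taylor's formula for $|B|\le\eps_1$ and from (H2) for $|B|>\eps_1$. Furthermore,
\[
\sup_{B\neq0}\frac{|G_{x,s,A}(B)-G_{x_0,s_0,A_0}(B)|}{V(B)}\to0\qquad\text{as }(x,s,A)\to(x_0,s_0,A_0).
\]
For $|B|\le\eps_1$ this follows from the integral form of the Taylor remainder. For $|B|>\eps_1$ it follows from (H2) and the continuity of $D_Ag$. We choose $\eps_0\le\eps_1$ so that the supremum is at most $\ell/2$ on $\cN$. Then (i) follows from \eqref{eq:elliptic} and density.

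In (ii), the case $|B|\le\kappa$ is Taylor's formula, since then $|B|=\sqrt{V(B)}$. If $|B|>\kappa$, the left-hand side is at most $C(1+|B|)|B'|$, because $G$ is Lipschitz, and $1+|B|\le2\kappa^{-2}V(B)$.
\end{proof}

\subsection{A decay estimate in the values of the minimizer}\label{sec:tail}

The following result uses only (H1) and (H3). It takes the place of Gehring's lemma.

\begin{prpstn}[Tail estimate]\label{prop:tail}
There is $\gamma=\gamma(n,\Lambda)\in(0,1)$ with the following property. Let $B_r=B_r(x)\Subset D$ with $r\le1$, let $s\in Y$, and assume that $\fint_{B_r}|U-s|\d y\le Lr$. Set
\[
H_j=1+|\nabla U_j|+\frac{|U_j-s|}r\,.
\]
Then, with $C=C(n,m,\Lambda,L)$ and for all $t\ge r$,
\begin{equation}\label{eq:tail}
\limsup_{j\to\infty}\int_{B_{r/4}}H_j\d y\le Cr^n,\qquad
\limsup_{j\to\infty}\int_{B_{r/4}\cap\{|U_j-s|>t\}}H_j\d y\le Cr^n\Big(\frac rt\Big)^\gamma.
\end{equation}
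\end{prpstn}

\begin{proof}
Step 1. We remove the large values. Let $0<\rho<\sigma\le r$ and $t>0$. Choose $\eta\in C_c^\infty(B_\sigma;[0,1])$ with $\eta=1$ on $B_\rho$ and $|\nabla\eta|\le2/(\sigma-\rho)$. Let $\chi(\tau)=\min\{1,(\tau-1)_+\}$ and define
\[
W_j=U_j-\eta\,\chi\Big(\frac{|U_j-s|}t\Big)(U_j-s)\,.
\]
This is a convex combination of $U_j$ and $s$, so it takes values in $Y$. Set
\[
S=B_\sigma\cap\{|U_j-s|>t\},\qquad S'=B_\rho\cap\{|U_j-s|>2t\}.
\]
Outside $S$ we have $W_j=U_j$, and on $S'$ we have $W_j=s$. Hence $\nabla W_j=\nabla U_j$ a.e.\ outside $S$ and $\nabla W_j=0$ a.e.\ on $S'$. The map $\xi\mapsto\chi(|\xi|/t)\xi$ is $3$-Lipschitz, and therefore
\[
|\nabla W_j|\le4|\nabla U_j|+\frac{2|U_j-s|}{\sigma-\rho}\qquad\text{on }S\setminus S'.
\]
Lemma~\ref{lem:min}, (H1), (H3) and $\sigma-\rho\le1$ give
\[
\int_{S'}|\nabla U_j|\le\int_S|\nabla U_j|\le4\Lambda^2\int_{S\setminus S'}|\nabla U_j|+C\int_S\Big(1+\frac{|U_j-s|}{\sigma-\rho}\Big)+o(1).
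\]
We add $4\Lambda^2\int_{S'}|\nabla U_j|$ to both sides. With $\vartheta=4\Lambda^2/(1+4\Lambda^2)<1$ we obtain
\begin{equation}\label{eq:hole}
\int_{S'}|\nabla U_j|\le\vartheta\int_S|\nabla U_j|+C\int_S\Big(1+\frac{|U_j-s|}{\sigma-\rho}\Big)+o(1).
\end{equation}
The same computation with $\chi$ replaced by $1$ gives \eqref{eq:hole} with $S=B_\sigma$ and $S'=B_\rho$.

Step 2. We apply \eqref{eq:iter} to the last variant, with $R=r$ and $I(\rho)=\limsup_j\int_{B_\rho}|\nabla U_j|$. This function is bounded by (H1). Since $U_j\to U$ in $L^1$, we find
\begin{equation}\label{eq:density}
\limsup_j\int_{B_{r/2}}|\nabla U_j|\le C\int_{B_r}\Big(1+\frac{|U-s|}r\Big)\le Cr^n.
\end{equation}
This proves the first bound in \eqref{eq:tail}. Let $1^*=n/(n-1)$. By the Sobolev inequality,
\[
\limsup_j\int_{B_{r/2}}|U_j-s|^{1^*}\le Cr^{n+1^*}.
\]
Chebyshev's inequality then yields, for $t\ge r$,
\begin{equation}\label{eq:cheb}
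\limsup_j\int_{B_{r/2}\cap\{|U_j-s|>t\}}\Big(1+\frac{|U_j-s|}r\Big)\le Cr^n\Big(\frac rt\Big)^{1/(n-1)}.
\end{equation}

Step 3. We iterate \eqref{eq:hole}, doubling the level and shrinking the ball at each step. Let $\kappa=2^{-1/(2n-2)}$ and $\rho_k=\frac r4(1+\kappa^k)$, and set
\[
e_k=\limsup_j\int_{B_{\rho_k}\cap\{|U_j-s|>2^kr\}}|\nabla U_j|\,.
\]
We have $\rho_k-\rho_{k+1}=\frac14(1-\kappa)\kappa^kr$. For $t=2^kr$ the right-hand side of \eqref{eq:cheb} is $Cr^n\kappa^{2k}$. Hence
\[
e_{k+1}\le\vartheta e_k+C\kappa^kr^n,
\]
and $e_0\le Cr^n$ by \eqref{eq:density}. Choose $\gamma>0$ with $\max\{\vartheta,\kappa\}<2^{-\gamma}$. Then $e_k\le C2^{-\gamma k}r^n$. Since $\rho_k\ge r/4$ and $\gamma<1/(n-1)$, this and \eqref{eq:cheb} give the second bound in \eqref{eq:tail}.
\end{proof}

\subsection{Freezing of the coefficients and excess decay}\label{sec:decay}

We fix an elliptic point $(x_0,s_0,A_0)$, take $\eps_0$ and $\cN$ from Lemma~\ref{lem:open}, and set
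\[
\delta=\tfrac14\min\{\alpha,\gamma\}.
\]
For $(x,s,A)\in\cN$ and $0<r\le\eps_0$ we write $a(y)=s+A(y-x)$ and $B_r=B_r(x)$. We define the excess $\lambda=\lambda(x,r,a)>0$ by
\begin{equation}\label{eq:excess}
\lambda^2=\fint_{B_r}V\Big(\frac{U-a}r\Big)\d y+r^\delta.
\end{equation}
Throughout this section we assume $\lambda\le1$. By \eqref{eq:V}, Proposition~\ref{prop:tail} then applies with $L=|A_0|+3$. Constants may depend on the elliptic point, but not on $(x,s,A)\in\cN$ or on $r$.

\begin{lmm}[Freezing]\label{lem:freeze}
Let $T\ge1$ and let $W_j\in W^{1,1}(D;\R^m)$ equal $U_j$ outside $B_{r/4}$. Assume that
\[
|W_j-U_j|\le|U_j-s|+Lr\qquad\text{and}\qquad|\nabla W_j|\le TH_j\qquad\text{in }B_{r/4}.
\]
Then
\[
\limsup_{j\to\infty}\int_{B_{r/4}}G(\nabla U_j-A)-G(\nabla W_j-A)\d y\le CTr^{n+2\delta}.
\]
\end{lmm}
\begin{proof}
Let $\omega_j=\min\{1,(r+|U_j-s|)^\alpha\}$. We split $B_{r/4}$ at the level $|U_j-s|=\sqrt r$ and use the two bounds in \eqref{eq:tail}. This gives
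\begin{equation}\label{eq:omega}
\limsup_j\int_{B_{r/4}}\omega_jH_j\le Cr^n\big(r^{\alpha/2}+r^{\gamma/2}\big)\le Cr^{n+2\delta}.
\end{equation}
Let $\widetilde W_j$ be the nearest point projection of $W_j$ onto $Y$. It equals $U_j$ outside $B_{r/4}$, and $|\nabla\widetilde W_j|\le|\nabla W_j|$. We claim that a.e.\ in $B_{r/4}$
\[
|g(y,\widetilde W_j,\nabla\widetilde W_j)-g(x,s,\nabla W_j)|\le CT\omega_jH_j\,.
\]
Note that $|W_j-s|\le C(r+|U_j-s|)$. Where $|W_j-s|<\eps_0$ we have $\widetilde W_j=W_j$ and the gradients agree a.e., so the claim follows from (H1) and (H2). Elsewhere $\omega_j$ is bounded from below by a positive constant, and the claim follows from (H1). In the same way
\[
|g(y,U_j,\nabla U_j)-g(x,s,\nabla U_j)|\le C\omega_jH_j\,.
\]
By (H3), the values of $h$ at $U_j$ and at $\widetilde W_j$ differ by at most $CrH_j\le C\omega_jH_j$. Applying Lemma~\ref{lem:min} to $\widetilde W_j$ and using \eqref{eq:omega}, we obtain
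\[
\limsup_j\int_{B_{r/4}}g(x,s,\nabla U_j)-g(x,s,\nabla W_j)\le CTr^{n+2\delta}.
\]
This is the assertion, because $\nabla(U_j-W_j)$ has integral zero.
\end{proof}

\begin{lmm}[Caccioppoli inequality]\label{lem:cacc}
We have $\limsup_j\fint_{B_{r/8}}V(\nabla U_j-A)\d y\le C\lambda^2$.
\end{lmm}
\begin{proof}
Let $r/8\le\rho<\sigma\le r/4$ and choose $\eta$ as in the proof of Proposition~\ref{prop:tail}. Set $X_j=U_j-a$ and $\varphi_j=\eta X_j$. The function
\[
G(\nabla\varphi_j)+G(\nabla X_j-\nabla\varphi_j)-G(\nabla X_j)
\]
vanishes outside $B_\sigma\setminus B_\rho$. By Lemma~\ref{lem:open}(i) it is bounded by $CV(\nabla X_j)+CV(X_j/(\sigma-\rho))$. Lemma~\ref{lem:freeze} applies to $W_j=U_j-\varphi_j$ with $T=Cr/(\sigma-\rho)$. Therefore
\begin{align*}
\frac\ell2\int_{B_\rho}V(\nabla X_j)&\le\int G(\nabla\varphi_j)\\
&\le C\int_{B_\sigma\setminus B_\rho}V(\nabla X_j)+C\Big(\frac r{\sigma-\rho}\Big)^2\Big(\int_{B_r}V\Big(\frac{X_j}r\Big)+r^{n+2\delta}\Big)+o(1).
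\end{align*}
Since $V$ is Lipschitz, the last integral converges to $\int_{B_r}V((U-a)/r)$. We fill the hole, pass to the upper limit, and conclude by \eqref{eq:iter} with $R=r/4$.
\end{proof}

The rescaled deviation from $a$ is
\[
Z(\xi)=\frac{(U-a)(x+r\xi)}{r\lambda}\,,\qquad\xi\in B_1(0).
\]

\begin{lmm}[Linearization]\label{lem:harm}
Let $\lambda^{1/4}\le\eps_0$. For all $\varphi\in C_c^\infty(B_{1/8}(0);\R^m)$ with $|\nabla\varphi|\le1$,
\[
\Big|\int Z\cdot\Div(\A\nabla\varphi)\d\xi\Big|\le C\big(\mu(\lambda^{1/4})+\lambda^{1/2}\big).
\]
\end{lmm}
\begin{proof}
Set $\psi(y)=r\varphi((y-x)/r)$. We apply Lemma~\ref{lem:freeze} to $W_j=U_j\pm\lambda^2\psi$, with $T=1$. We expand by Lemma~\ref{lem:open}(ii), with $B=\nabla U_j-A$, $B'=\pm\lambda^2\nabla\psi$ and $\kappa=\lambda^{1/4}$. By Lemma~\ref{lem:cacc} and Jensen's inequality,
\[
\limsup_j\Big(\mp\lambda^2\fint_{B_{r/8}}\A[\nabla U_j-A,\nabla\psi]\Big)
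\le Cr^{2\delta}+C\lambda^2\big(\mu(\lambda^{1/4})\lambda+\lambda^{3/2}\big)+C\lambda^4.
\]
By \eqref{eq:excess} we have $r^{2\delta}\le\lambda^4$. We integrate by parts, let $j\to\infty$, rescale, and divide by $\lambda^3$.
\end{proof}

\begin{prpstn}[Excess decay]\label{prop:decay}
There is a constant $C_*$ such that for every $\theta\in(0,\frac1{16})$ there is $\eps_*\in(0,1]$ with the following property. If $(x,s,A)\in\cN$, $r\le\eps_0$ and $\lambda\le\eps_*$, then there is an affine map $a'$ with
\[
|a'(x)-s|\le C_*r\lambda,\qquad|\nabla a'-A|\le C_*\lambda,\qquad
\fint_{B_{\theta r}}V\Big(\frac{U-a'}{\theta r}\Big)\d y\le C_*\theta^2\lambda^2.
\]
\end{prpstn}
\begin{proof}
Fix $\theta$ and suppose that the conclusion fails for a sequence of data $(x_k,s_k,A_k,r_k)$ with $\lambda_k\to0$. The constant $C_*$ is chosen at the end, independently of $\theta$. Let $Z_k$ be the rescaled deviations and set
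\[
V_k(\zeta)=\lambda_k^{-2}V(\lambda_k\zeta)=\min\{|\zeta|^2,|\zeta|/\lambda_k\}.
\]
Then $|\zeta|\le1+V_k(\zeta)$, and $V_k$ is Lipschitz with constant $2/\lambda_k$. Define $\tilde Z_k$ in the same way as $Z_k$, with $U_{j(k)}$ in place of $U$. If $j(k)$ is large enough, then \eqref{eq:excess} and Lemma~\ref{lem:cacc} give
\begin{equation}\label{eq:bounds}
\|\tilde Z_k-Z_k\|_{L^1(B_1)}\le\lambda_k^2,\qquad\int_{B_{1/8}}V_k(\tilde Z_k)+V_k(\nabla\tilde Z_k)\d\xi\le C.
\end{equation}
Thus $\tilde Z_k$ is bounded in $W^{1,1}(B_{1/8})$. Along a subsequence, $\tilde Z_k\to Z_\infty$ in $L^1(B_{1/8})$ and almost everywhere, and $\A_{x_k,s_k,A_k}\to\A$.

By Lemma~\ref{lem:harm}, $\Div(\A\nabla Z_\infty)=0$ in the sense of distributions. Applying Lemma~\ref{lem:open}(i) to small multiples of $\varphi$ shows that $\int\A[\nabla\varphi,\nabla\varphi]\ge\ell\int|\nabla\varphi|^2$ for all test functions. The interior estimates for elliptic systems with constant coefficients therefore give
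\[
\|Z_\infty\|_{C^2(B_{1/16})}\le C\|Z_\infty\|_{L^1(B_{1/8})}\le C.
\]
Let $l$ be the first order Taylor polynomial of $Z_\infty$ at the origin. Then $|l(0)|+|\nabla l|\le C$, and $|Z_\infty-l|\le C\theta^2$ on $B_\theta$.

It remains to upgrade the convergence. For $b,b'\ge0$ we have $\min\{b,1/\lambda_k\}\,b'\le V_k(b)+V_k(b')$, as one sees by replacing the smaller of the two numbers with the larger. Hence
\[
\big|\nabla\big(V_k(\tilde Z_k)\big)\big|\le2\min\{|\tilde Z_k|,1/\lambda_k\}\,|\nabla\tilde Z_k|\le2V_k(\tilde Z_k)+2V_k(\nabla\tilde Z_k).
\]
By \eqref{eq:bounds}, $V_k(\tilde Z_k)$ is bounded in $W^{1,1}(B_{1/8})$, and in particular it is equi-integrable. The same then holds for $V_k(\tilde Z_k-l)\le4V_k(\tilde Z_k)+4|l|^2$, which converges almost everywhere to $|Z_\infty-l|^2$. Vitali's theorem and the first bound in \eqref{eq:bounds} yield
\[
\lim_{k\to\infty}\fint_{B_\theta}V_k(Z_k-l)\d\xi=\fint_{B_\theta}|Z_\infty-l|^2\d\xi\le C\theta^4.
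\]
Set $a_k'(y)=a_k(y)+r_k\lambda_k\,l((y-x_k)/r_k)$. By \eqref{eq:V},
\[
\fint_{B_{\theta r_k}(x_k)}V\Big(\frac{U-a'_k}{\theta r_k}\Big)\d y\le\frac{\lambda_k^2}{\theta^2}\fint_{B_\theta}V_k(Z_k-l)\d\xi\le(C+1)\theta^2\lambda_k^2
\]
for large $k$. None of the constants $C$ depends on $\theta$. If $C_*$ exceeds them by one, then $a_k'$ has all the required properties, which is a contradiction.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:reg} and \ref{thm:jump}}\label{sec:thmproofs}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
(i): Let $\beta=\delta/4$. Choose $\theta\in(0,\frac1{16})$ such that
\[
C_*\theta^2+\theta^\delta\le\theta^{2\beta}\le\tfrac14\,,
\]
and decrease the corresponding $\eps_*$ so that $2C_*\eps_*\le\eps_0/2$. Since $V(B)\le|B|$ and $U$ is differentiable in $L^1$ at $x_0$, there is $r_0\le\eps_0$ with $\lambda(x_0,r_0,a_0)<\eps_*$. By continuity, for all $x$ in a ball $B'$ centered at $x_0$ we have
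\[
\lambda(x,r_0,a_0)<\eps_*\qquad\text{and}\qquad|x-x_0|+|a_0(x)-s_0|\le\eps_0/2\,.
\]

Fix $x\in B'$ and let $r_k=\theta^kr_0$. Proposition~\ref{prop:decay} yields inductively affine maps $a_k$ whose excesses $\lambda_k=\lambda(x,r_k,a_k)$ satisfy
\[
\lambda_{k+1}^2\le C_*\theta^2\lambda_k^2+\theta^\delta r_k^\delta\le\theta^{2\beta}\lambda_k^2\,.
\]
The induction can be continued indefinitely. Indeed, $\lambda_k\le2^{-k}\eps_*$, so the total change of $a_k(x)$ and that of $\nabla a_k$ are each at most $2C_*\eps_*\le\eps_0/2$. Hence $(x,a_k(x),\nabla a_k)$ remains in $\cN$. By \eqref{eq:V},
\[
\fint_{B_{r_k}(x)}|U-a_k|\d y\le2r_k\lambda_k\le Cr_k^{1+\beta},
\]
uniformly in $x\in B'$ and $k$. Campanato's theorem \cite{Ca} implies that $U$ is of class $C^{1,\beta}$ near $x_0$. In particular $U(x_0)=s_0$ and $\nabla U(x_0)=A_0$.

Let $B$ be a ball centered at $x_0$, so small that $U\in C^{1,\beta}(2B)$ and $(x,U(x),\nabla U(x))\in\cN$ on $B$. For $x\in B$ and small $r$ we apply Lemma~\ref{lem:cacc}, with $a$ the first order Taylor polynomial of $U$ at $x$. Then $\lambda\le Cr^\beta$, and \eqref{eq:V} gives
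\[
\limsup_j\int_{B_{r/8}(x)}|\nabla U_j-\nabla U|\d y\le Cr^{n+\beta}.
\]
We cover $B$ by $Cr^{-n}$ such balls and let $r\to0$. This shows that $\nabla U_j\to\nabla U$ in $L^1(B)$.

(ii): At almost every point $x_0$ of $\{U\in\inter Y\}$ the map $U$ is differentiable in $L^1$, with $s_0=U(x_0)$. Let $D_0$ be the union of the balls provided by (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jump}]
We construct a smooth map $\Theta:\R^m\to\R^n$ such that
\begin{equation}\label{eq:calib}
\Div\Theta(W)\le f(W,\nabla W)\quad\text{for all }W\in W^{1,1},\qquad\big(\Theta(b)-\Theta(a)\big)\cdot\nu=d_\nu(a,b).
\end{equation}
Integration over $Q_\nu$ then gives $K\ge d_\nu$, which is the missing inequality. All constants below are uniform in $|a|\le R_0$ and $\nu\in S^{n-1}$.

Step 1. Separation at rank-one matrices. By a theorem of Kirchheim and Kristensen \cite[Theorem 1.1]{KiKr}, a positively one-homogeneous rank-one convex function admits, at each matrix $E$ of rank one, a linear minorant which agrees with it at $E$. We apply this to $f(s,\cdot)-\ell|\cdot|$. By differentiability the minorant is the derivative at $E$, and we obtain for all $A\neq0$
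\begin{equation}\label{eq:sep}
f(s,A)-D_Af(s,E):A\ge\ell\Big(|A|-\frac{E:A}{|E|}\Big)=\frac\ell2|A|\,\Big|\frac A{|A|}-\frac E{|E|}\Big|^2.
\end{equation}

Step 2. Coordinates along a geodesic. The function $(s,p)\mapsto f(s,p\otimes\nu)$ is a smooth, strongly convex and complete Finsler metric, not necessarily reversible. By the Hopf--Rinow theorem \cite{BCS} there is a unit speed geodesic $c$, defined on $\R$, with
\[
c(0)=a,\qquad c(T)=b,\qquad T=d_\nu(a,b)\le\Lambda|b-a|.
\]
Its initial data lie in a compact set, so all its derivatives are uniformly bounded on $[-1,1]$.

Let $O:\R^{m-1}\to\dot c(0)^\perp$ be a linear isometry. For $z=(t,\xi)\in\R\times\R^{m-1}$ set $\Psi(z)=c(t)+O\xi$. This is a diffeomorphism on a ball around $0$ of uniform radius, and we work with
\[
\hat f(z,A)=f(\Psi(z),D\Psi(z)A)\,.
\]
We write $A^0\in\R^n$ for the first row of a matrix $A$ and $A'$ for the matrix of the remaining rows. Let $E=e_1\otimes\nu$ and $P(t)=D_A\hat f((t,0),E)$. Homogeneity and the geodesic equation give
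\begin{equation}\label{eq:geo}
P^0(t)\cdot\nu=1,\qquad\dot P'(t)\nu=D_\xi\hat f((t,0),E)\,.
\end{equation}
An invertible linear map induces a bi-Lipschitz map of the unit sphere. Hence, by \eqref{eq:sep}, there is $\sigma>0$ such that near the origin
\begin{equation}\label{eq:sep2}
\hat f(z,A)\ge\sigma\qquad\text{and}\qquad\hat f((t,0),A)-P(t):A\ge2\sigma|A-E|^2\qquad\text{for }|A|=1.
\end{equation}

Step 3. A local calibration. For a map $\Phi$ from $\R^m$ to $\R^n$ we write $\langle D\Phi,A\rangle=\sum_{i,k}\partial_{z_i}\Phi_k\,A_{ik}$, so that $\Div\Phi(W)=\langle D\Phi(W),\nabla W\rangle$. With a constant $R$ to be chosen, set
\[
\Phi(t,\xi)=\int_0^tP^0(\tau)\d\tau+P'(t)^T\xi-\frac R2\,t\,|\xi|^2\nu\,.
\]
Then
\[
\langle D\Phi,A\rangle=P(t):A+\xi\cdot\dot P'(t)A^0-\frac R2|\xi|^2\,\nu\cdot A^0-R\,t\,\xi\cdot A'\nu\,.
\]
Let $|A|=1$ and $\kappa=|A-E|$, so that $\nu\cdot A^0=1-\kappa^2/2$ and $|A'|\le\kappa$. By \eqref{eq:geo}, the vector $D_\xi\hat f((t,0),A)-\dot P'(t)A^0$ vanishes at $A=E$. It is therefore bounded by $C\kappa$. A Taylor expansion of $\hat f$ in $\xi$ and \eqref{eq:sep2} give
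\[
\hat f(z,A)-\langle D\Phi,A\rangle\ge2\sigma\kappa^2-(C+R|t|)\,|\xi|\kappa+\Big(\frac R2-C\Big)|\xi|^2-\frac R4|\xi|^2\kappa^2,
\]
with $C$ independent of $R$. We choose $R=2C+(C+1)^2/(2\sigma)$, and then $\rho>0$ so small that $\Psi$ and \eqref{eq:sep2} are available on $B_\rho$, that $R\rho\le1$ and that $R\rho^2\le2\sigma$. For $|z|<\rho$, Young's inequality shows that the right-hand side is at least
\[
\frac\sigma2\kappa^2=\sigma(1-\nu\cdot A^0).
\]
By homogeneity, the map $\Phi_1=\Phi-\sigma t\nu$ thus satisfies
\begin{equation}\label{eq:slack}
\langle D\Phi_1(z),A\rangle\le\hat f(z,A)-\sigma|A|\qquad\text{for }|z|<\rho\text{ and all }A.
\end{equation}

Step 4. Globalization. We use the slack in \eqref{eq:slack} in two ways. First, $|\Phi_1(z)|\le C|z|$. A logarithmic cut-off therefore provides a uniform radius $\rho_1\in(0,\rho)$ and a function $\eta\in C_c^\infty(B_\rho;[0,1])$ with $\eta=1$ on $B_{\rho_1}$ and $|\Phi_1||\nabla\eta|\le\sigma$. Since $\hat f\ge\sigma|A|$,
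\[
\langle D(\eta\Phi_1),A\rangle\le\eta(\hat f-\sigma|A|)+\sigma|A|\le\hat f\qquad\text{on }B_\rho.
\]
Secondly, choose $\omega\in C_c^\infty(B_{\rho_1})$ with $|\nabla\omega|\le1$ and $\partial_t\omega(t,0)=1$ for $0\le t\le\rho_1/6$. A suitable radial function about the point $(\rho_1/3,0)$ will do. Set
\[
\hat\Theta=\eta\Phi_1+\sigma\omega\nu\,.
\]
On $B_{\rho_1}$ the second term is absorbed by \eqref{eq:slack}, and elsewhere it vanishes. Hence $\langle D\hat\Theta,A\rangle\le\hat f$ on $B_\rho$. The map $\Theta=\hat\Theta\circ\Psi^{-1}$, extended by zero, is smooth and has the first property in \eqref{eq:calib}. If $|b-a|\le\delta_0:=\rho_1/(6\Lambda)$, then $T\le\rho_1/6$, and \eqref{eq:geo} gives
\[
\big(\Theta(b)-\Theta(a)\big)\cdot\nu=(T-\sigma T)+\sigma T=d_\nu(a,b).
\]
This concludes the proof.
\end{proof}

\subsection{Illustration of the singular set}\label{sec:illustration}

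The following example shows what may happen on $D\setminus D_0$. Let $\alpha\in(0,1)$ and let $\Sigma\subset(0,1)$ be a self-similar Cantor set of dimension less than $1-\alpha$. Then $\phi(t)=\dist(t,\Sigma)^\alpha$ satisfies $\int_0^1\phi^{-1}\d t<\infty$. On $D=(0,1)^n$ we take $m=1$, $Y=\R$, $h=0$ and
\[
g(x,A)=\sqrt{1+\phi(x_1)^2}\,\sqrt{1+|A|^2}\,.
\]
This integrand satisfies (H1) and (H2) and is elliptic everywhere. By the Cauchy--Schwarz inequality $g\ge A_1+\phi$, with equality for $A=\phi^{-1}e_1$. Testing with cut-off functions which increase to $1$ gives
\[
F^*[W]\ge D_1W(D)+\int_D\phi\d x\qquad\text{for all }W\in BV(D).
\]
The right-hand side is unchanged by compactly supported variations of $W$. For any finite positive measure $\mathfrak m$ on $\Sigma$, equality holds for
\[
U(x)=\int_0^{x_1}\phi^{-1}\d t+\mathfrak m\big((0,x_1)\big),
\]
as one sees by mollifying $\mathfrak m$. Hence $U$ is a local minimizer. Its gradient is unbounded near every point of $\Sigma\times(0,1)^{n-1}$, and it can have both a jump part and a Cantor part there. In particular, gradients of local minimizers have no higher integrability, and the dimension of the singular set in Theorem~\ref{thm:reg} can be arbitrarily close to $n-\alpha$.

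\end{document}
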